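\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\op}{\mathcal}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZA}{\mathsf{M}_{\circlearrowright}}
\newcommand{\Grav}{\op{G}rav}
\newcommand{\Ob}{\op{O}^{\bullet}}
\newcommand{\Os}{\op{O}^{\ast}}
\newcommand{\Od}{\op{O}^{\dagger}}
\newcommand{\cupp}{\mathbin{\smile}}
\newcommand{\pr}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\begin{document}

\title{Gravity Operations and Forgetting a Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ward proved that the cyclic (co)invariants of a cyclic operad with a Maurer--Cartan element form an algebra over a dg operad of planar trees whose homology is the gravity operad. We give a short proof which works directly with the trees. The homology is computed by forgetting one vertex at a time, and the inductive step is a dimension count. The homotopies for the gravity relations come from a single identity by a telescoping sum. No use is made of cacti, of Deligne's conjecture, or of the homology of the brace operad.
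\end{abstract}

\maketitle

\section*{Introduction}

A gravity algebra has one odd symmetric bracket in each arity $k\geq 2$, subject to generalized Jacobi identities. Getzler introduced these algebras in \cite{Ge1} and showed that they are governed by the homology of the moduli spaces $\op{M}_{0,n+1}$. They occur as the $S^1$-equivariant companions of Batalin--Vilkovisky (BV) algebras. Two examples are:
\begin{itemize}
\item the equivariant homology of the free loop space of a closed oriented manifold \cite{CS};
\item the cyclic cohomology of a Frobenius algebra or a cyclic $A_\infty$ algebra \cite{Ward}.
\end{itemize}
The second is a case of the central result of \cite{Ward}, an equivariant form of Deligne's conjecture. It says that a dg operad $\ZA$ of planar trees acts on the cyclic invariants of any cyclic operad with a Maurer--Cartan (MC) element, and that the homology of $\ZA$ is the gravity operad $\Grav$.

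Both $\ZA$ and $\Grav$ have combinatorial definitions, but Ward compares them through topology. He embeds $\ZA$ in the minimal operad of Kontsevich and Soibelman, passes to cacti, and uses the equivalence of cacti with the little disks both to prove injectivity and to compute ranks. This suggests the following.

\begin{question}
Can the homology of $\ZA$, together with its generators and the homotopies for its relations, be read off from the trees?
\end{question}

\subsection*{Summary of Results}
We show that it can, and so obtain a new proof of \cite[Theorem C]{Ward}.

\begin{thma}
Let $\op{O}$ be a cyclic operad in dg vector spaces over a field of characteristic zero, and let $\zeta\in MC(\Ob)$.
\begin{enumerate}
\item The complex of cyclic (co)invariants $(\Ob,\delta_\zeta)$ is naturally an $\ZA$-algebra.
\item There are cycles $\gamma_k\in\ZA(k)$ which satisfy the gravity relations up to explicit homotopies in $\ZA$.
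\item The assignment $g_k\mapsto[\gamma_k]$ is an isomorphism of operads $\Grav\cong H(\ZA)$. Thus $\ZA$ computes $\Sigma H_\ast(\op{M}_{0,\ast+1})$, and $H(\Ob)$ is a gravity algebra.
\item If $\op{O}$ and $\zeta$ are unital, the inclusion $\iota\colon\Ob\to\Os$ gives a long exact sequence
\[
\dots\to H^q(\Ob)\xrightarrow{\ \iota\ }H^q(\Os)\xrightarrow{\ B\ }H^{q-1}(\Ob)\to H^{q+1}(\Ob)\to\cdots
\]
in which $\iota B$ is the BV operator, up to a conventional sign, and
$g_k(a_1,\dots,a_k)=B(\iota a_1\cupp\cdots\cupp\iota a_k)$.
\end{enumerate}
\end{thma}

The proof rests on two observations. First, forgetting a vertex gives a map $\ZA(n+1)\to\ZA(n)$ whose kernel is quasi-isomorphic to $n$ copies of $\ZA(n)$, by way of composition with the Lie bracket. Induction then yields both the generators and the dimension $n!/2$. Second, if $\gamma_k$ is taken to be a caterpillar tree, each gravity relation is a telescoping sum of instances of one identity, Lemma \ref{lantern}.

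Besides the description of cyclic operads by trees, we use one outside result: Getzler's presentation of the homology of $\op{M}_{0,n+1}$ (Theorem \ref{getzler}). It is also used in \cite{Ward}, and it does not concern $\ZA$. That Connes' operator satisfies the BV identity on $H(\Os)$ is a separate result \cite[Theorem B]{Ward}, which we neither use nor reprove.

\subsection*{Connections with the literature}
The theorem, the operad $\ZA$ and its action are due to Ward. We describe $\ZA$ as the stable part of Willwacher's twisting \cite{Wi} of the cyclic brace operad, as \cite{Ward} also does. The cancellation in Lemma \ref{tails} is the standard one from that theory \cite{DW1}. Ward's homotopies are sums of ``wheels'' and ``interchangers'', written in a quotient of $\ZA$. Ours are different and are written in $\ZA$ itself.

Induction by forgetting a point goes back to Fadell and Neuwirth \cite{FN}. Kaufmann \cite{Kau} used its analog for cacti, whose fibers are bouquets of circles up to homotopy, to compare cacti with the little disks. Proposition \ref{kernel} is a linear, unrooted version of this idea. The simplification is that the fiber classes are operadic composites, so that the same induction also finds the generators.

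The closest purely combinatorial calculation we know is that of Dolgushev and Willwacher \cite{DW2} for the rooted brace operad. It proceeds by the color of the lowest vertex and requires a degeneration theorem for a spectral sequence. To deduce Theorem A from it one would still have to treat the circle action. Geometric links between such trees and moduli spaces are developed by Merkulov \cite{Me} and by Rossi and Salvatore \cite{RS}. The formality of $\ZA$ \cite{CW} takes Ward's calculation as an input.

The chain $H$ in Lemma \ref{lantern} is a tree version of the homotopy used to prove the BV identity in \cite{CS} and \cite{Tr}. The long exact sequence is that of Connes, with the classical proof \cite{Lo}. The last formula in Theorem A is the definition of the brackets in \cite{CS}. See \cite{Wang} for a compatibility of this kind for Hochschild cochains.

\subsection*{Outline}
Section \ref{sec:cyc} sets up the complexes and the long exact sequence. Section \ref{sec:grav} constructs the action and the homotopies, and computes the homology. Section \ref{sec:ex} gives two examples. Our conventions for trees and cyclic operads are collected in Appendices \ref{app:trees} and \ref{app:cyc}.

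\section{Complexes associated to a cyclic operad}\label{sec:cyc}

We work over a field $\kk$ of characteristic zero, with differentials of degree $+1$. As recalled in Appendix \ref{app:cyc}, the odd shift of $\op{O}$ assigns a complex $P(X)$ to each nonempty finite cyclically ordered set $X$. Its elements compose along planar trees, and each edge acts as an odd symbol of degree $-1$.

\subsection{Three complexes}
\begin{definition}
Let $\Ob$, $\Os$ and $\Od$ be the spaces of families of elements of the $P(X)$ of the respective forms
\[
(a_X),\qquad (a_{X,r})_{r\in X},\qquad (w_{X,c})_{c\text{ a gap of }X},
\]
which are natural for isomorphisms of cyclically ordered sets.
\end{definition}

Thus $\Os\cong\Od\cong\prod_n\Sigma\mathfrak{s}\op{O}(n)$, and $\Ob\subset\Os$ is the space of cyclic invariants. For $a,b\in\Ob$, the bracket $[a,b]_X$ is the sum of the composites along all one-edge trees with tails $X$ and vertices decorated by $a$ and $b$. An MC element is a $\zeta\in\Ob$ of degree $2$, with components $\zeta_n$ in arities $n\geq1$, such that $d\zeta+\frac12[\zeta,\zeta]=0$.

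The operator $d+[\zeta_1,-]$ on $P(X)$ squares to zero, by the MC equation in arity one. It is a derivation of the compositions, because the two ways of inserting $\zeta_1$ into an edge have opposite orientations. We therefore absorb $\zeta_1$ into $d$ and assume $\zeta_1=0$. Put $\theta=-\zeta$, so that $d\theta=\frac12[\theta,\theta]$.

For an interval $J$ of $X$ with $|J|\geq2$, let $\beta_J\colon P(X/J)\to P(X)$ attach $\theta$, with tails $J$, to the collapsed tail. Sums over $J$ will always run over such intervals. Define
\begin{equation}\label{diffs}
\begin{aligned}
(\delta a)_X&=da_X-\textstyle\sum_J\beta_J\,a_{X/J} &&\text{on }\Ob,\\
(\delta a)_{X,r}&=da_{X,r}-\textstyle\sum_J\beta_J\,a_{X/J,\,r} &&\text{on }\Os,\\
(\delta' w)_{X,c}&=dw_{X,c}-\textstyle\sum_{J\not\ni c}\beta_J\,w_{X/J,\,c} &&\text{on }\Od.
\end{aligned}
\end{equation}
The first two operators are $\delta_\zeta=d+[\zeta,-]$. All three square to zero. Indeed, the terms with two copies of $\theta$ attached separately cancel on exchanging the two edges, and the terms with one copy attached to the other cancel against $d\theta$.

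The norm map identifies the direct sum of the cyclic coinvariants with the families in $\Ob$ supported in finitely many arities. If $\zeta$ is such a family, all constructions below preserve finite support. So it suffices to treat the invariants.

\subsection{The long exact sequence}
We call $\op{O}$ and $\zeta$ \emph{unital} if there is a cycle $\varepsilon\in\op{O}(0)$ whose insertion into either input of $\zeta_2$ gives the identity, and whose insertion into $\zeta_n$ gives zero for $n\geq3$. The arity zero term is then part of our complexes. Define
\[
(Da)_{X,c}=a_{X,c_+}-a_{X,c_-},\qquad (Nw)_X=\textstyle\sum_c w_{X,c}.
\]

\begin{proposition}\label{les}
In the unital case the long exact sequence of Theorem A exists. The map $B$ is characterized by
\begin{equation}\label{Bchar}
B[a]=[Nw]\quad\text{whenever}\quad\delta'w=Da,
\end{equation}
and $\iota B$ is induced by Connes' operator.
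\end{proposition}

\begin{proof}
The sequence
\[
0\to\Ob\xrightarrow{\ \iota\ }\Os\xrightarrow{\ D\ }\Od\xrightarrow{\ N\ }\Ob\to0
\]
is exact. For each $X$ it is obtained by tensoring $P(X)$ with the exact sequence $0\to\kk\to\kk^X\to\kk^{\text{gaps}}\to\kk\to0$ and taking invariants under rotation. The maps commute with \eqref{diffs}: a gap inside $J$ has both ends identified in $X/J$, and the other gaps are exactly the gaps of $X/J$.

Next we contract $\Od$. Insert a new element $u$ into the gap $c$, and let $c'$ be the gap just before $u$. Let $(hw)_{X,c}$ be the result of attaching $\varepsilon$ to the tail $u$ of $w_{X\sqcup u,\,c'}$. In $\delta'h+h\delta'$, the terms involving $d$ cancel, and so do the terms with $u\notin J$, because edges are odd. If $u\in J$ and $c'\notin J$, then $u$ is the first element of $J$. By unitality only $J=(u,c_+)$ contributes, and it contributes $\pm w_{X,c}$ with a fixed sign. After adjusting the sign of $h$ we have $\delta'h+h\delta'=\mathrm{id}$.

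Hence $[Nw]\mapsto[\delta'w]$ is an isomorphism $H^{q-1}(\Ob)\cong H^q(\operatorname{im}D)$. Substituting it into the long exact sequence of $0\to\Ob\to\Os\to\operatorname{im}D\to0$ gives the sequence and \eqref{Bchar}. Taking $w=hDa$ shows that $B$ is induced by $NhD$, which is Connes' operator. On normalized cochains it inserts $\varepsilon$ at the root and sums over rotations, so up to a fixed sign it is the BV operator $\Delta=Ns_0$ of \cite{Ward}.
\end{proof}

\section{The gravity structure}\label{sec:grav}

\subsection{The operad and its action}
For a stable oriented tree $\Gamma$, with or without tails, let $\partial\Gamma$ be the sum of its stable splittings, with the new edge placed first in the orientation. The transpose of $\partial$ contracts edges. Contracting two edges in the two possible orders gives opposite signs, so $\partial^2=0$.

\begin{definition}
For a nonempty finite set $I$, let $\ZA(I)$ be the complex spanned by the stable oriented trees with white vertices $I$ and no tails.
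\end{definition}

For a tree $T$ without tails and a cyclically ordered set $X$, let $T_X$ be the sum of all ways of adding tails $X$ to $T$ in the given cyclic order. On trees, $\beta_J$ will mean attaching a black vertex with tails $J$, with the new edge placed first.

\begin{lemma}\label{tails}
For $T\in\ZA(I)$ we have $\partial(T_X)=(\partial T)_X+\sum_J\beta_J\,T_{X/J}$.
\end{lemma}

\begin{proof}
A stable splitting of a term of $T_X$ is the same thing as a splitting $T'$ of $T$, stable or not, together with a placement of the tails which makes $T'$ stable. The stable $T'$ give $(\partial T)_X$. An unstable $T'$ is of one of two kinds.
\begin{itemize}
\item It has a black leaf attached at an angle of $T$. Each angle occurs once, and these terms give the sum over $J$.
\item It has a bivalent black vertex on an edge of $T$. This tree is obtained once from each end of the edge. The old and new edges are exchanged between the two, so they cancel.\qedhere
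\end{itemize}
\end{proof}

Define $T\circ_iT'$ by substituting $T'_X$ for the white vertex $i$ of $T$, where $X$ is the set of flags at $i$, with orientation $\omega_T\wedge\omega_{T'}$.

\begin{theorem}\label{action}
$\ZA$ is a dg operad, and $(\Ob,\delta)$ is naturally an $\ZA$-algebra.
\end{theorem}

\begin{proof}
A term of an iterated composite is a tree with nested or disjoint subtrees from which the factors are recovered by contraction. This does not depend on the order of composition, so $\ZA$ is an operad. Now apply Lemma \ref{tails} to $T'_X$ inside $\partial(T\circ_iT')$. Its first term gives $(-1)^{|T|}T\circ_i\partial T'$. Its second term gives the splittings of the vertex $i$. Together with the splittings of the other vertices of $T$, these make up $\partial T\circ_iT'$.

Let $a$ be a tensor product of elements $a_i\in\Ob$. For a stable tree $\Gamma$ with tails $X$, let $\Gamma(a)\in P(X)$ be the composite with $a_i$ at the white vertex $i$ and $\theta$ at each black vertex. We have $da_i=\delta a_i+[\theta,a_i]$ and $d\theta=\frac12[\theta,\theta]$. These two brackets are the sums over the stable splittings of a white and a black vertex respectively. Hence
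\begin{equation}\label{eval}
d\,\Gamma(a)=(\partial\Gamma)(a)+(-1)^{|\Gamma|}\Gamma(\delta a).
\end{equation}
For $T\in\ZA(I)$ put $T(a)_X=T_X(a)$, a finite sum. This respects composition, since $(T\circ_iT')_X$ is obtained from $T_X$ by the same substitution at $i$. Finally, \eqref{diffs}, \eqref{eval} and Lemma \ref{tails} give $\delta\,T(a)=(\partial T)(a)+(-1)^{|T|}T(\delta a)$.
\end{proof}

\subsection{The gravity operad and its generators}
The operad $\Grav$ is generated by symmetric operations $g_k$ of degree $-1$, for $k\geq2$. We write $g(i_1,\dots,i_k)$ for $g_k$ with named inputs. The relations are, for $k\geq3$, $l\geq0$ and $n=k+l$,
\begin{equation}\label{rel}
R_{k,l}(g):=\sum_{1\leq i<j\leq k}g(1,\dots,\widehat{\jmath},\dots,n)\circ_i g(i,j)\;-\;g(\ast,k+1,\dots,n)\circ_\ast g(1,\dots,k)=0,
\end{equation}
where the last term is omitted if $l=0$.

\begin{theorem}[Getzler \cite{Ge1,Ge2}]\label{getzler}
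With the opposite grading, $\Grav$ is isomorphic to the operad with components $\Sigma H_\ast(\op{M}_{0,n+1})$ for $n\geq2$. In particular $\dim\Grav(n)=\prod_{j=2}^{n-1}(1+j)=n!/2$.
\end{theorem}

\begin{definition}
A \emph{branch} is an oriented tree with one tail, called the root, built as follows. A single white vertex with a root is a branch. If $x$ and $y$ are branches, the branch $x\cupp y$ is formed by attaching their roots to a new black vertex with flags in the cyclic order $(\text{root},e_x,e_y)$. It is oriented by $e_x\wedge e_y\wedge\omega_x\wedge\omega_y$. We write $\pr{x,y}$ for the tree formed by joining the two roots into an edge $e$, oriented by $e\wedge\omega_x\wedge\omega_y$.
\end{definition}

A branch has an even number of edges, and a $3$-cycle is an even permutation. Hence
\begin{equation}\label{frob}
\pr{x,y}=\pr{y,x},\qquad\pr{x\cupp y,z}=\pr{x,y\cupp z}.
\end{equation}
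The trees $\pr{x,y}$ have degree $-1$. They have no stable splittings, so they are cycles. Our generators are the caterpillars
\begin{equation}\label{gamma}
\gamma(i_1,\dots,i_k)=\big\langle(\cdots(i_1\cupp i_2)\cdots)\cupp i_m,\ \ i_{m+1}\cupp(\cdots(i_{k-1}\cupp i_k)\cdots)\big\rangle,
\end{equation}
which by \eqref{frob} do not depend on the choice of $1\leq m<k$. We put $\gamma_k=\gamma(1,\dots,k)$.

\subsection{Forgetting a vertex}\label{forget}
Define $f_p\colon\ZA(I\sqcup p)\to\ZA(I)$ as follows. It is zero on a tree unless $p$ is a leaf adjacent to a trivalent black vertex. In that case let $e_1,e_2,e_3$ be the edges at this black vertex, in cyclic order. Delete $p$ and its edge, merge the other two edges into one edge $e$, and send the orientation $e_1\wedge e_2\wedge e_3\wedge\omega$ to $e\wedge\omega$.

In particular $f_p\pr{p,x\cupp y}=\pr{x,y}$. By \eqref{frob}, $f_p$ therefore deletes the entry $p$ from a caterpillar with at least three entries. Also $f_p\gamma(i,p)=0$. If $p\neq i$ is a vertex of $T$, then
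\begin{equation}\label{fcomp}
f_p(T\circ_iT')=f_p(T)\circ_iT'.
\end{equation}
To see this, note that the neighbor of $p$ is unaffected by the composition unless it is $i$. In that case $p$ becomes adjacent to a white vertex or to a black vertex of valence at least $4$, and both sides vanish.

Now let $|I|\geq2$. The \emph{skeleton} of a tree in $\ZA(I\sqcup p)$ is obtained by coloring $p$ black, deleting it with its edge if it is a leaf, and erasing any bivalent black vertex. The trees with a given skeleton $T\in\ZA(I)$ correspond bijectively to the following positions in $T$.
\begin{center}
\begin{tabular}{lll}
position & the vertex $p$ is & degree\\ \hline
a side & a leaf attached to a new trivalent black vertex on this side & $|T|$\\
an angle & a leaf attached in this angle & $|T|-1$\\
an edge & a bivalent vertex on this edge & $|T|-1$\\
a black vertex & this vertex, recolored & $|T|-2$
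\end{tabular}
\end{center}
We name each tree by its position. We orient sides so that $f_p$ sends them to $T$. We orient angles by $e_p\wedge\omega_T$, where $e_p$ is the edge at $p$.

A splitting either preserves the skeleton or splits one of its vertices. The second happens exactly when the new edge is a whole edge of the new skeleton. Let $\partial_0$ be the part of $\partial$ which preserves the skeleton. It vanishes on sides, and
\begin{equation}\label{d0}
\begin{aligned}
\partial_0(\text{angle})&=(\text{the side after it})-(\text{the side before it}),\\
\partial_0(\text{edge})&=\pm(\text{the difference of its two sides}),\\
\partial_0(\text{black vertex }v)&=\textstyle\sum\pm(\text{angles at }v)+\sum\pm(\text{edges at }v).
\end{aligned}
\end{equation}
Here is the verification, with $e'$ denoting the new edge. For an angle between edges $a$ and $b$, the new vertex must take $e_p$ and one of $a,b$. Its cyclic order is $(e',e_p,b)$ or $(e',a,e_p)$. As the orientation is $e'\wedge e_p\wedge\omega_T$, the signs are $+$ and $-$. For an edge, the new vertex takes both edges $a,b$ at $p$, and the cyclic orders $(e',a,b)$ and $(e',b,a)$ give opposite signs. For a black vertex, the new vertex takes all of the edges at $p$, or all but one.

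\begin{lemma}\label{fchain}
The map $f_p$ is a surjective chain map. The class of $\gamma_k$ is symmetric.
\end{lemma}

\begin{proof}
The splittings of a side $\Gamma$ take place away from $p$ and its neighbor, and correspond to those of $f_p\Gamma$. For any other $\Gamma$, the only sides in $\partial\Gamma$ are those listed in \eqref{d0}, and they cancel under $f_p$. Surjectivity holds because every $T$ has a side.

The tree $\gamma_2$ is symmetric. For $k\geq3$, two caterpillars which differ by exchanging adjacent entries $p$ and $q$ have the same image $T$ under $f_p$. So they are two sides of $T$. Since $T$ has no stable splittings, \eqref{d0} shows that their difference is the boundary of the sum of the angles passed in walking from one side to the other.
\end{proof}

\subsection{Explicit homotopies}
Let $x=x'\cupp x''$ be a branch and put $\bar x=\pr{x',x''}$. Mark the side $s$ of the central edge of $\bar x$ which runs from $x''$ to $x'$. This is where the root of $x$ was. For a gap $c$ of $X$, let $\bar x_{X,c}$ be the sum of those terms of $\bar x_X$ in which $s$ lies in $c$. For $r\in X$, let $x_{X,r}$ be the sum of all ways of adding the tails $X\setminus r$ to $x$, with the root named $r$.

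\begin{lemma}\label{marked}
$\partial(\bar x_{X,c})=\sum_{J\not\ni c}\beta_J\,\bar x_{X/J,\,c}+x_{X,c_+}-x_{X,c_-}$.
\end{lemma}

\begin{proof}
Repeat the proof of Lemma \ref{tails}, keeping the mark on the old edge. There are no stable splittings of $\bar x$. The black leaves give the sum over $J$. The bivalent vertices cancel, except on the marked edge.

Consider a term with a new vertex $v$ on the marked edge, oriented like $x$. Let $L$ be the run of tails at $v$ on the marked side. Splitting $v$ off from $x'$ produces this term with sign $+$ and with $s$ just before $L$. Splitting $v$ off from $x''$ produces it with sign $-$ and with $s$ just after $L$. These cancel if $L$ is empty. Otherwise, writing $[\,\cdot\,]$ for an indicator, the coefficient of the term is
\[
[c\text{ is just before }L]-[c\text{ is just after }L]=[c_+\in L]-[c_-\in L].
\]
This is its coefficient in $x_{X,c_+}-x_{X,c_-}$.
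\end{proof}

\begin{definition}\label{HK}
Let $x$ be as above, $p$ a further white vertex, and $y$ a further branch.
\begin{itemize}
\item $H(x,p,y)$ is the sum of all ways of attaching the leaf $p$ and the branch $y$ at angles of $\bar x$ so that, walking from $s$, one meets $p$ before $y$. The orientation is $e_p\wedge e_y\wedge\omega_y\wedge\omega_{\bar x}$, where $e_p$ and $e_y$ are the attaching edges.
\item $K(x,p,y)$ is the sum of all ways of recoloring one black vertex of $x$ in $\pr{x,y}$ as the white vertex $p$, keeping the orientation.
\end{itemize}
\end{definition}

\begin{lemma}\label{lantern}
With $i$ running over the white vertices of $x$,
\[
\partial\big(H(x,p,y)+K(x,p,y)\big)=\pr{\ast,p\cupp y}\circ_\ast\bar x\;-\;\pr{\ast,y}\circ_\ast\pr{x,p}\;+\;\sum_i\pr{x,y}\circ_i\gamma(i,p).
\]
\end{lemma}

\begin{proof}
Put $W=\pr{x,y}$. Let $C$ be the sum of the trees obtained by attaching the leaf $p$ to $W$ in an angle at a vertex of $x$, oriented by $e_p\wedge\omega_W$. Let $E$ be the term of $\pr{\ast,y}\circ_\ast\pr{x,p}$ in which $y$ is attached to $p$. Its orientation is $e_y\wedge e_p\wedge\omega_x\wedge\omega_y$, where $e_p$ joins $p$ to $x$.

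Apply Lemma \ref{marked} with $X=\{c_+,c_-\}$. Attach $p$ to $c_+$ and $y$ to $c_-$, and multiply the orientations by the even word $e_p\wedge e_y\wedge\omega_y$. This commutes with $\partial$, because $p$ and $y$ have no stable splittings. The left side becomes $\partial H$. On the right:
\begin{itemize}
\item the only interval is $J=(c_+,c_-)$, and it gives $\pr{\ast,p\cupp y}\circ_\ast\bar x$;
\item $x_{X,c_+}$ gives the terms of $\pr{\ast,y}\circ_\ast\pr{x,p}$ other than $E$, with $e_p$ and $e_y$ transposed;
\item $x_{X,c_-}$ gives $C$.
\end{itemize}
Hence
\[
\partial H=\pr{\ast,p\cupp y}\circ_\ast\bar x-\pr{\ast,y}\circ_\ast\pr{x,p}+E-C.
\]

In a term of $K$ only $p$ can be split, and the new black vertex takes three or two of its edges. Taking three gives the terms of $C$ at black vertices. Taking two places $p$ on an edge of $W$, and there are three cases.
\begin{itemize}
\item An edge between two black vertices of $x$ occurs twice, with opposite signs.
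\item The edge between $x$ and $y$ occurs once, oriented by $e_p\wedge e_y\wedge\omega_x\wedge\omega_y$. This is $-E$.
\item The edge at a white vertex $i$ of $x$ occurs once, oriented by $a\wedge b\wedge\omega$. Here $b$ joins $p$ to $i$, $a$ is the other edge at $p$, and $\omega$ is even. This is one of the two terms of $W\circ_i\gamma(i,p)$. The other has $p$ attached to $i$ with orientation $\omega_W\wedge e_p$, so it is minus the term of $C$ at $i$.
\end{itemize}
Thus $\partial K=C-E+\sum_iW\circ_i\gamma(i,p)$. Adding the two formulas proves the lemma.
\end{proof}

For $k\geq3$, $l\geq1$ and $n=k+l$, put $x_j=(\cdots(1\cupp2)\cdots)\cupp j$ and $y_j=(j+1)\cupp(\cdots((n-1)\cupp n)\cdots)$. Define
\[
\rho_{k,l}=\sum_{j=3}^k\big(H(x_{j-1},j,y_j)+K(x_{j-1},j,y_j)\big),\qquad\rho_{k,0}=f_{k+1}(\rho_{k,1}).
\]

\begin{proposition}\label{homotopy}
For all $k\geq3$ and $l\geq0$ we have $\partial\rho_{k,l}=R_{k,l}(\gamma)$ in $\ZA$.
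\end{proposition}

\begin{proof}
Let $l\geq1$. For $2\leq j\leq k$ put
\[
A_j=\gamma(\ast,j+1,\dots,n)\circ_\ast\gamma(1,\dots,j),\qquad
Z_j=\sum_{i<j}\gamma(1,\dots,\widehat{\jmath},\dots,n)\circ_i\gamma(i,j).
\]
By \eqref{gamma} and Lemma \ref{lantern}, the $j$th summand of $\rho_{k,l}$ has boundary $A_{j-1}-A_j+Z_j$. Since $A_2=Z_2$, the sum telescopes to $\sum_{j=2}^kZ_j-A_k=R_{k,l}(\gamma)$. For $l=0$, note that $f_{k+1}R_{k,1}(\gamma)=R_{k,0}(\gamma)$ by \eqref{fcomp}, and use Lemma \ref{fchain}.
\end{proof}

Together with Lemma \ref{fchain}, this proves part (2) of Theorem A. It also shows that $g_k\mapsto[\gamma_k]$ defines a morphism of operads $\psi\colon\Grav\to H(\ZA)$.

\subsection{The homology}
\begin{proposition}\label{kernel}
Let $|I|=n\geq2$. The map
\[
z\colon\bigoplus_{i\in I}\ZA(I)\longrightarrow\ker f_p,\qquad(T_i)\longmapsto\sum_iT_i\circ_i\gamma(i,p),
\]
is a quasi-isomorphism of degree $-1$.
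\end{proposition}

\begin{proof}
The map $z$ commutes with $\partial$ because $\gamma(i,p)$ is a cycle. It lands in $\ker f_p$ because $p$ is adjacent to $i$ in each term of $T_i\circ_i\gamma(i,p)$. Filter the source by the number of black vertices, and the target by the number of black vertices of the skeleton. These filtrations are finite, so it is enough to treat the associated graded map. The graded differential is zero on the source and $\partial_0$ on the target.

In a term of $T\circ_i\gamma(i,p)$, the vertex $p$ receives some of the edges at $i$. If it receives two or more, the skeleton gains a black vertex. So the leading part $z_i(T)$ is a signed sum of all the angles and edges of $T$ at $i$. It is a $\partial_0$-cycle, since $z$ is a filtered chain map.

Suppose $T$ has $b$ black vertices and $m=n+b-1$ edges. It then has $2m$ angles and $2m$ sides. The part of $\ker f_p$ with skeleton $T$ is the complex
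\[
\kk\{\text{black vertices}\}\xrightarrow{\ \partial_0\ }\kk\{\text{angles, edges}\}\xrightarrow{\ \partial_0\ }\{\text{combinations of sides with coefficient sum }0\},
\]
whose terms have dimensions $b$, $3m$ and $2m-1$. We use \eqref{d0}. The first map is injective, since each angle belongs to just one vertex. The second is surjective, since the angles link all the sides into one cycle. So the cohomology lies in the middle and has dimension $3m-b-(2m-1)=n$.

An angle at the white vertex $i$ occurs in $z_i(T)$, in no other $z_j(T)$, and in no boundary. Hence the $n$ cycles $z_i(T)$ are independent in cohomology, and they form a basis.
\end{proof}

\begin{theorem}\label{calc}
The morphism $\psi\colon\Grav\to H(\ZA)$ is an isomorphism.
\end{theorem}

\begin{proof}
Both sides are $\kk$ in arity one. We show by induction on $n=|I|\geq2$ that $H(\ZA(I))$ has dimension $n!/2$ and is spanned by composites of caterpillars. For $n=2$ the only stable tree is $\gamma_2$.

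Assume the claim for $I$. Given a composite of caterpillars in $\ZA(I)$, append $p$ as a last entry of its outermost factor. By \eqref{fcomp}, the result is a composite of caterpillars which $f_p$ sends to the given one. So $f_p$ is surjective on cohomology, and Proposition \ref{kernel} gives an exact sequence
\[
0\to\bigoplus_{i\in I}H(\ZA(I))\xrightarrow{\ z\ }H(\ZA(I\sqcup p))\xrightarrow{\ f_p\ }H(\ZA(I))\to0.
\]
The middle term has dimension $(n+1)\cdot n!/2$. It is spanned by the image of $z$ and the lifts just constructed, and so by composites of caterpillars. This completes the induction.

Thus $\psi$ is surjective, and by Theorem \ref{getzler} its source and target have the same finite dimension in each arity.
\end{proof}

\subsection{Comparison with the BV algebra}
Parts (1), (2) and (3) of Theorem A are now proved. By Proposition \ref{les}, only the last formula in part (4) remains.

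The cup product on $(\Os,\delta)$ is the usual one, with its sign fixed as follows. The element $(a\cupp b)_{X,r}$ is obtained by evaluating $(1\cupp2)_{X,r}$ with $\theta$ at the black vertex and with $a,b$ at the white vertices, rooted towards $r$.

\begin{proposition}
In the unital case, $g_k([a_1],\dots,[a_k])=B[\iota a_1\cupp\cdots\cupp\iota a_k]$ for cocycles $a_i\in\Ob$.
\end{proposition}

\begin{proof}
Take the branch $x=x_k$, so that $\bar x=\gamma_k$. The family $x(a)=(x_{X,r}(a))$ is the iterated cup product of the $\iota a_i$, and is therefore a cocycle. Define $w\in\Od$ by $w_{X,c}=\bar x_{X,c}(a)$. Lemma \ref{marked} and \eqref{eval} give $\delta'w=D\,x(a)$. In each term of $\bar x_X$ the marked side lies in exactly one gap, so $Nw=\gamma_k(a)$. Now apply \eqref{Bchar}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}{\bf The first homotopy.}
The chain $\rho_{3,1}$ consists of four trees. Three come from $H$: starting with the edge from $1$ to $2$, attach $3$ and $4$ both to $1$, both to $2$, or to $1$ and $2$ respectively. The fourth comes from $K$ and is a star with white center $3$. None of them has a black vertex, so $\rho_{3,0}=0$. This says that the Jacobi identity holds strictly.
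\end{example}

\begin{example}{\bf Cyclic cohomology.}
Let $A$ be a Frobenius algebra or a cyclic $A_\infty$ algebra, let $\op{O}=End_A$, and let $\zeta$ be its multiplication. Then $\Ob$ is Connes' complex of cyclic cochains. We recover Ward's corollary that the cyclic cohomology of $A$ is a gravity algebra, with the brackets induced by an action of $\ZA$ on cochains.
\end{example}

\appendix

\section{Trees}\label{app:trees}

Let $X$ be a nonempty finite cyclically ordered set. A \emph{gap} $c$ is the space between an element $c_-$ and its successor $c_+$, so there are $|X|$ gaps. An \emph{interval} $J$ is a linearly ordered run of consecutive elements. In particular all of $X$ is an interval in $|X|$ ways. We write $X/J$ for the result of collapsing $J$ to one element, and $c\in J$ if the gap $c$ lies between two successive members of the run. The other gaps are identified with the gaps of $X/J$.

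All trees are finite and planar, meaning that the \emph{flags} (half-edges) at each vertex are cyclically ordered. A flag which is not part of an edge is a \emph{tail}. The gaps between the flags at a vertex are its \emph{angles}. A vertex with one flag is a \emph{leaf}.

One walks around a tree by arriving along a flag, crossing the following angle, and continuing with the next flag. The walk passes each angle and each tail once. It runs along each edge twice, once on each of its two \emph{sides}. This orders the tails cyclically and, if there are tails, places each side in one of their gaps.

Vertices are white, with distinct labels, or black, without labels. A tree is \emph{stable} if each black vertex has at least three flags. A tree with a tail, or with two white vertices, has no nontrivial automorphisms.

An \emph{orientation} of $\Gamma$ is an ordering of its edges, written as a wedge product $\omega_\Gamma$. An odd permutation of the edges changes the sign of the tree. The degree is
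\[
|\Gamma|=2\,\#\{\text{black vertices}\}-\#\{\text{edges}\}.
\]
An edge with at least one black end may be contracted, and the merged vertex keeps the white label if there is one. A \emph{splitting} of $\Gamma$ is a tree $\Gamma'$ with such an edge $e$ for which $\Gamma'/e=\Gamma$. It is oriented by $e\wedge\omega_\Gamma$.

In \cite{Ward} each connected cluster of black vertices is drawn as one vertex labeled by a cell of an associahedron, and the grading is reversed.

\section{Cyclic operads}\label{app:cyc}

Let $\op{O}$ be a dg cyclic operad \cite{GK}. Only its underlying non-symmetric structure is used. We allow $\op{O}(0)\neq0$, with the axioms imposed whenever they make sense.

The complex $\Sigma\mathfrak{s}\op{O}(n)$ is $\op{O}(n)$ shifted up by $n$, with the cyclic generator twisted by $(-1)^n$. For a cyclically ordered set $X$ with $n+1$ elements, $P(X)$ is the corresponding coordinate-free complex. It is identified with $\Sigma\mathfrak{s}\op{O}(n)$ by each choice of a root $r\in X$.

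These complexes form an \emph{odd} cyclic operad \cite{KWZ}. This means that every oriented tree with a nonempty set of tails $X$ gives a composition map
\[
\bigotimes_vP(\text{flags at }v)\longrightarrow P(X)
\]
of degree minus the number of edges. These maps are natural, compatible with $d$, and associative under substitution of trees. All signs follow from the Koszul rule, with the edges regarded as odd symbols written to the left of the decorations. This is the setting in which the cyclic bracket of \cite{KWZ,Ward} is defined. With our conventions the bracket is graded symmetric, and it differs from the antisymmetric form by the usual suspension sign.

\end{document}
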